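# Closed symmetric differentials of rank 2

Claude

*Autonomous unpublished manuscript*

**Abstract:** A holomorphic symmetric differential is closed if, on some open set, it is a product of closed 1-forms. Near a divisor the factors can have infinite monodromy and essential singularities. We prove that on a projective manifold this never happens in rank 2, whatever the degree, and we classify these differentials: each comes from a finite quotient of an abelian variety or is of an explicit fibred type. This completes the classification of closed symmetric 2-differentials begun by Bogomolov and De Oliveira. The factors are also algebraic in any degree when they are linearly independent, but not in general in rank 3. We further show that a 2-differential of rank 2 on a projective surface is closed as soon as it has a local Killing field, and that no differential operator characterizes closedness in degrees $m\ge 3$.

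## 0. Introduction

A symmetric differential is *closed* if on some open set it is a product of closed holomorphic 1-forms. Its *rank* is the number of pairwise non-proportional factors. Bogomolov and De Oliveira introduced this class to carry over to higher degrees the control that holomorphic 1-forms have on the topology of a projective manifold. They settled rank 1 in [BoDeO11]. In rank 2 they proved structure theorems for degree 2 under either of two extra hypotheses [BoDeO13]: that a closed decomposition exists near every point (the differential is then *of the 1st kind*), or that the factors are meromorphic on the whole manifold.

Both hypotheses can fail locally. The factors of a closed 2-differential can have monodromy of infinite order around a divisor and essential singularities along it, as described in [BoDeO14]. Those papers do not determine which of these singularities occur on a projective manifold. We show that neither does, and that the reason is not special to degree 2.

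**Theorem 3.1.** *Let $w$ be a closed symmetric differential on a projective manifold $X$, written on a small open set as $\phi_1^{a_1}\cdots\phi_k^{a_k}$ with $\phi_i$ closed and pairwise non-proportional. Assume that either*

*i) $k=2$, or*

*ii) all $a_i=1$ and $\phi_1\wedge\dots\wedge\phi_k\not\equiv0$.*

*Then the $\phi_i$ are algebraic. They become closed rational 1-forms on a Galois cover $Y\to X$ whose group $G$ acts on them faithfully by monomial matrices. In case ii), $\phi_1\wedge\dots\wedge\phi_k$ is a wedge product of holomorphic 1-forms on $Y$, so $Y$ has Albanese dimension at least $k$.*

In rank 2 this leads to a full classification.

**Theorem 3.2.** *Let $w$ be a closed symmetric differential of rank 2 on a projective manifold $X$, and write $w=\phi_1^a\phi_2^b$ on the cover $Y$ above. Then $Y$ has Albanese dimension at least 2, and one of the following holds.*

*1) $\phi_1$ and $\phi_2$ are holomorphic. Then $w$ is induced by a $G$-invariant differential on $Alb(Y)$ through a rational map $X\dashrightarrow Alb(Y)/G$.*

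*2) $w$ is split and, after reordering the factors, there is a fibration $f:Y\to C$ over a curve of genus $\ge1$ with*
$$\phi_1=u+f^*\psi,\qquad \phi_2=f^*\mu,$$
*where $u$ and $\mu$ are holomorphic 1-forms and $\psi$ is a meromorphic 1-form on $C$ with a pole.*

*If $w$ has degree 2, then $G$ is cyclic when $w$ is split and dihedral otherwise.*

Theorem 3.3 draws the topological consequence in degree 2. If $w$ is split, the complement of a negative divisor in a modification of $X$ has a finite cyclic cover with $b_1\ge4$. The divisor cannot be dropped, since there are simply connected examples.

Theorem 3.1 is sharp: section 2.1 gives a closed differential of rank 3 on a projective surface whose factors have both infinite monodromy and essential singularities.

On a surface, closed 2-differentials are the flat holomorphic metrics, which are allowed to degenerate. Theorem 2.2 shows that on a projective surface any local symmetry, or constant curvature, forces flatness. So Theorem 3.2 classifies all 2-differentials of rank 2 with a local Killing field. Proposition 2.3 answers negatively the question of [BoDeO13, §2.2] on differential operators characterizing closedness in higher degrees.

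The proof in [BoDeO13] rests on the cohomology jump loci of local systems on $X$. In general the factors are twisted by meromorphic connections that may be irregular, so we use instead the structure theorem of Cousin–Pereira [CoPe14] and Loray–Pereira–Touzet [LPT16]. That theorem allows transcendental factors, and the work is to exclude them using the holomorphy of $w$. In case i) we do this with the $L^2$ norm of $w$ along a fibration. In case ii) we use the fact that a holomorphic form is not rationally exact. The construction of the fibration in Theorem 3.2 follows the proof of [BoDeO13, Theorem 3.3].

We do not treat non-projective Kähler manifolds, or three or more independent factors with repetitions. Nor do we address the opposite problem of producing symmetric differentials from the fundamental group, for which see [BKT13].

## 1. Preliminaries

Unless stated otherwise, $X$ is a connected complex projective manifold of dimension $n$, and $K=\mathbb C(X)$. A *cover* is a generically finite surjective morphism from a connected projective manifold. Every finite extension of $K$ is the function field of a cover. Pullbacks to covers are denoted by the same letters.

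A *fibration* is a morphism with connected fibres onto a smooth curve. A prime divisor is *horizontal* if it dominates the curve. Resolution and Stein factorization turn any nonconstant rational map to a curve into a fibration, and we do this without comment whenever we pass to a cover.

For a prime divisor $D$ and a rational symmetric differential, $\operatorname{ord}_D$ is the least order along $D$ of its coefficients in a local frame. It is additive, by Gauss's lemma. So if $\omega_1^{a_1}\cdots\omega_k^{a_k}$ is holomorphic and the $\omega_i$ are rational 1-forms, then on every cover
$$\sum_i a_i\operatorname{ord}_D\omega_i\ge0\quad\text{for every prime divisor }D.\tag{1.1}$$

**Lemma 1.1.** *To each closed rational 1-form $\phi$ on a projective manifold $Y$ one can attach a holomorphic 1-form $u(\phi)$, depending linearly on $\phi$, with the following properties.*

*i) $u(\phi)=\phi$ if $\phi$ is holomorphic, and $u$ commutes with pullback by morphisms of projective manifolds whose image is not contained in the poles of $\phi$.*

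*ii) If $\phi_1\wedge\dots\wedge\phi_k$ is holomorphic, it equals $u(\phi_1)\wedge\dots\wedge u(\phi_k)$.*

*Moreover, a nonzero holomorphic $k$-form on $Y$ is not the exterior derivative of a rational form.*

*Proof.* Let $U\subset Y$ be a dense Zariski open set on which the forms are regular. By [De71, 3.2.13–14], holomorphic $k$-forms on $Y$ inject into $H^k(U,\mathbb C)$. This gives the last assertion.

Deligne's splitting $H^k(U,\mathbb C)=\bigoplus I^{p,q}$ is functorial and compatible with cup products [PeSt08, §3.1], and holomorphic $k$-forms lie in $I^{k,0}$. In degree 1 we have $H^1(U,\mathbb C)=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}$ with $I^{1,0}=H^0(Y,\Omega^1_Y)$. Define $u(\phi)$ as the $I^{1,0}$-component of the class of $\phi$. Then i) is functoriality, and ii) follows by taking the $I^{k,0}$-component of the cup product. ∎

**Lemma 1.2.** *Let $f:Y\to C$ be a fibration of a projective manifold of dimension $n\ge2$, and let $w\in H^0(Y,S^m\Omega^1_Y)$. Let $\rho$ be a rational 1-form whose restriction to the general fibre $F$ is nonzero. Suppose that*
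$$w|_F=(\rho|_F)^m,\qquad d\rho=f^*\gamma\wedge\rho$$
*for a meromorphic 1-form $\gamma$ on $C$. Then $\gamma=0$.*

*Proof.* Remove from $C$ the critical values of $f$, the poles of $\gamma$, and the images of the non-horizontal polar components of $\rho$. Let $\Delta$ be a disc in what remains. The form $\beta=e^{-\int\gamma}\rho$ is closed and meromorphic on $f^{-1}(\Delta)$. It is holomorphic on the general fibre, because $\rho^m$ is.

It follows that $\beta$ has no poles. Indeed, near a general point of a horizontal polar divisor take coordinates $(t,z_1,\dots,z_{n-1})$ with $t=f$ and the divisor given by $z_1=0$. Write $\beta=A\,dt+\sum B_jdz_j$. The $B_j$ are holomorphic, and so is $\partial A/\partial z_1=\partial B_1/\partial t$. Hence $A$ has no pole either.

Fix a Kähler form $\kappa$ on $Y$ and set
$$N(t)=\int_{f^{-1}(t)}i\rho\wedge\bar\rho\wedge\kappa^{n-2}.$$
By Stokes' theorem the same integral for $\beta$ is a positive constant on $\Delta$. So $\log N$ is harmonic outside a finite subset of $C$, and $\partial\log N=\gamma$.

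On vectors $v$ tangent to the fibres, $|\rho(v)|^m=|w(v)|\le c|v|^m$ with $c$ independent of the fibre. The fibres have constant volume, so $N$ is bounded above. Thus $\log N$ extends to a subharmonic function on the compact curve $C$ and is constant. ∎

Call a closed rational 1-form $\eta$ *torsion* if $N\eta=dr/r$ for some integer $N\ge1$ and some rational function $r\neq0$. By taking norms, a form that becomes torsion on a cover is already torsion.

**Lemma 1.3.** *Let $(f_j):Y\dashrightarrow\prod C_j$ be a dominant map to a product of curves, and let $\gamma_j$ be a meromorphic 1-form on $C_j$. If $\sum f_j^*\gamma_j$ is torsion, then each $\gamma_j$ is torsion.*

*Proof.* Restrict to a general curve on which $f_j$ is nonconstant and the other $f_l$ are constant. This shows that $\gamma_j$ becomes torsion on a cover of $C_j$. ∎

## 2. Closed differentials and their decompositions

### 2.1 General concepts

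**Definition 2.1.** A nonzero $w\in H^0(X,S^m\Omega^1_X)$ is *closed* if on some ball it can be written as
$$w=\phi_1^{a_1}\cdots\phi_k^{a_k}\tag{2.1}$$
with $\phi_i$ closed, holomorphic and pairwise non-proportional. The number $k$ is its *rank*. The factors are *independent* if $\phi_1\wedge\dots\wedge\phi_k\not\equiv0$, which is automatic for $k\le2$. The differential is *split* if it is a product of rational 1-forms on $X$.

This agrees with [BoDeO13], since a product of proportional closed 1-forms is a power of a closed 1-form on a smaller ball.

Independent factors are unique up to order and constants. Indeed, any other decomposition has factors $c_i\phi_i$ with $dc_i\wedge\phi_i=0$ and $\prod c_i^{a_i}=1$. The relation $\sum a_i\,dc_i/c_i=0$ and independence give
$$dc_i=0\quad\text{for all }i.\tag{2.2}$$

**Example** (transcendental factors in rank 3). Let $C$ be the hyperelliptic curve $s^2=P(z)$, with $\deg P=2g+2$, $g\ge4$ and $P(0)\ne0$. The holomorphic form $\nu=dz/s$ vanishes to order $g-1\ge3$ at both poles of $z$. On $C\times C$, let $x,y$ be the two pullbacks of $z$, and let $\nu_1,\nu_2$ be those of $\nu$. For $\lambda\notin\mathbb Q$ put
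$$p=1+\lambda/y,\qquad\theta=dx+(px+1)\,dy,\qquad w=y\,\theta\,\nu_1\nu_2.$$
Since $y\theta=y\,dx+((y+\lambda)x+y)\,dy$, the zeros of $\nu_1$ and $\nu_2$ cancel all poles, and $w$ is holomorphic. It is closed:
$$w=(y^\lambda e^y\theta)\cdot\nu_1\cdot(y^{1-\lambda}e^{-y}\nu_2).$$

In any closed decomposition the factor proportional to $\theta$ has the form $A(x)B(y)\theta$. Writing $\alpha=A'/A$, this factor is closed exactly when $B'/B=p+(px+1)\alpha$. Differentiating in $x$ gives $p\,(x\alpha)'+\alpha'=0$. As $p$ is a nonconstant function of $y$, this forces $\alpha=0$, so $B$ is a constant multiple of $y^\lambda e^y$. Every closed decomposition therefore has infinite monodromy around $y=0$ and an essential singularity along $y=\infty$.

### 2.2 Curvature, symmetries and differential operators on surfaces

A 2-differential $w$ of rank 2 on a surface is a holomorphic metric outside its discriminant. Near a general point it can be written as $w=e^{h}dx\,dy$, and its Gaussian curvature is
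$$R_w=-2e^{-h}h_{xy}.$$
On a projective surface $R_w$ is a rational function. By [BoDeO13, Theorem 2.1], $w$ is closed if and only if $R_w=0$.

**Theorem 2.2.** *For a holomorphic 2-differential $w$ of rank 2 on a projective surface, the following are equivalent:*

*i) $w$ is closed;*

*ii) $R_w$ is constant;*

*iii) on some open set, $w$ is preserved by a nonzero holomorphic vector field.*

*Proof.* If $w=dx\,dy$ locally, then ii) and iii) hold.

*ii) implies i).* On a cover, write $w=\omega_1\omega_2$ with $\omega_i$ rational. There is a unique rational 1-form $\eta$ with
$$d\omega_1+\eta\wedge\omega_1=0,\qquad d\omega_2-\eta\wedge\omega_2=0.$$
Replacing $(\omega_1,\omega_2)$ by $(r\omega_1,r^{-1}\omega_2)$ changes $\eta$ by $-dr/r$. So $d\eta$ can be computed with $\omega_1=e^hdx$ and $\omega_2=dy$, for which $\eta=-h_y\,dy$. We find
$$d\eta=\tfrac12R_w\,\omega_1\wedge\omega_2.$$
The 2-form $\omega_1\wedge\omega_2$ is nonzero, and it is holomorphic by (1.1). If $R_w$ is constant, Lemma 1.1 forces $R_w=0$.

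*iii) implies ii).* Suppose that $\xi\neq0$ preserves $w$ and that $R_w$ is nonconstant. In the coordinates above, $\xi=p(x)\partial_x+q(y)\partial_y$. If $w(\xi,\xi)\equiv0$, we may assume $\xi=\partial_x$, and then $h_x=0$ and $R_w=0$. So $w(\xi,\xi)\not\equiv0$.

Since $\xi R_w=0$, near a general point there are coordinates $(t,s)$ with $t=R_w$ and $\xi=\partial_s$. The coefficients of $w$ depend only on $t$. Completing the square gives
$$w=\rho^2+e(t)\,dt^2,\qquad\rho=b(t)\,(ds+c(t)\,dt),\qquad b\not\equiv0.$$
The function $e$ is rational, because it is the unique function for which $w-e\,dt^2$ is degenerate. Hence $\rho$ is rational on a cover, on which $t$ defines a fibration $f$.

We have $d\rho=(b'/b)\,dt\wedge\rho$. The coefficient $b'/b$ is therefore rational. It is locally a function of $t$, so it comes from the base of $f$. Lemma 1.2 gives $b'=0$. Then $\rho\pm i\sqrt e\,dt$ are closed and their product is $w$. So $R_w=0$, a contradiction. ∎

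Bogomolov and De Oliveira asked for analogues of $R_w$ in higher degrees. Buonerba and Zakharov [BuZa15] found such equations for 3-differentials whose web has nonzero Blaschke curvature. Some restriction of this kind is unavoidable.

**Proposition 2.3.** *For every $m\ge3$ there is a non-closed symmetric $m$-differential on $\mathbb C^2$, with $m$ distinct directions at the origin, that is a locally uniform limit of closed ones. Hence closedness is not characterized by the vanishing of any family of differential operators that are continuous on the jets with $m$ distinct directions.*

*Proof.* Take pairwise non-proportional linear forms $\ell_1=x$, $\ell_2=y$, $\ell_3=x+y$, $\ell_4,\dots,\ell_m$. Let $\partial_j$ be a nonzero constant vector field killing $\ell_j$. Choose a homogeneous polynomial $g$ of degree $m$ with $\partial_1\cdots\partial_mg\ne0$, and set
$$w_\epsilon=e^g\,dx\,dy\,d(x+y+\epsilon g)\,d\ell_4\cdots d\ell_m.$$
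For $\epsilon\ne0$ this is closed, because $e^g=e^{-x/\epsilon}e^{-y/\epsilon}e^{(x+y+\epsilon g)/\epsilon}$. If $w_0$ were closed, then $g$ would locally be a sum of functions of the individual $\ell_j$. It would then be killed by $\partial_1\cdots\partial_m$. ∎

### 2.3 Connections and global decompositions

Call $(\omega,\eta)$ a *flat pair* if $\omega\neq0$ and $\eta$ are rational 1-forms with $d\eta=0$ and $\nabla\omega=0$, where $\nabla=d+\eta\wedge$.

**Lemma 2.4.** *Let $w$ be closed, with independent factors as in (2.1). On some cover there are flat pairs $(\omega_i,\eta_i)$ such that*
$$w=\omega_1^{a_1}\cdots\omega_k^{a_k},\qquad\sum a_i\eta_i=0.\tag{2.3}$$
*On a small ball, $\phi_i=h_i\omega_i$ with $dh_i/h_i=\eta_i$. In particular, if all $\eta_i$ are torsion, then the $\phi_i$ are algebraic.*

*Proof.* Let $M\supset K$ be the field of meromorphic functions on the ball. A polynomial that is irreducible over $\overline K$ stays irreducible over larger fields. So the linear factors of $w$ are algebraic over $K$, up to scalars. After shrinking the ball, we can write $w=\prod\omega_i^{a_i}$ over a finite extension $K_1\subset M$ of $K$, with $\phi_i=h_i\omega_i$ and $\prod h_i^{a_i}=1$.

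The closed forms $\eta_i=dh_i/h_i$ solve the linear system
$$d\omega_i+\eta_i\wedge\omega_i=0,\qquad\sum a_i\eta_i=0,$$
whose coefficients lie in $K_1$. Two solutions differ by forms $c_i\omega_i$ with $\sum a_ic_i\omega_i=0$. By independence the solution is unique, so it is defined over $K_1$. ∎

We use the following theorem, which is [LPT16, Theorem E]. For reducible connections on manifolds with $b_1=0$ it is [CoPe14, Theorem C].

**Theorem 2.5** (Loray–Pereira–Touzet). *A flat meromorphic $\mathfrak{sl}_2$-connection on a projective manifold satisfies at least one of the following.*

*1) On a cover, it is projectively birationally equivalent to a connection with matrix $\left(\begin{smallmatrix}\beta&0\\0&-\beta\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right)$, where $\beta$ is a closed rational 1-form.*

*2) It is projectively birationally equivalent to the pullback of a meromorphic connection on a curve by a rational map.*

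*3) It has regular singularities, and its projective monodromy is the pullback of a tautological representation of a polydisk Shimura modular orbifold.*

In case 3) the monodromy comes from a polarized variation of Hodge structure, so its Zariski closure is reductive. If the connection is also reducible, the monodromy is diagonalizable, and regularity puts us in case 1). So only 1) and 2) are needed for reducible connections.

**Lemma 2.6.** *After passing to a cover, a flat pair $(\omega,\eta)$ is of at least one of the following types, where $r\ne0$ and $g$ are rational functions.*

*a) $\eta=dr/r$.*

*b) $\omega=\nabla g$. We then call $\omega$ exact.*

*c) $\eta=f^*\gamma+dr/r$ and $\omega=\nabla g+r^{-1}f^*\alpha$, where $f$ is a fibration over a curve $C$ and $\gamma,\alpha$ are meromorphic 1-forms on $C$.*

*Proof.* The integrable Riccati equation $dz+z\eta+\omega=0$ is the projectivization of a reducible flat $\mathfrak{sl}_2$-connection, and the section $z=\infty$ is invariant. By Theorem 2.5, on a cover a Möbius transformation with rational coefficients takes it to one of three models:
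$$dz+z\beta=0,\qquad dz+\beta=0,\qquad\text{or the pullback of a Riccati equation by a fibration }f.$$

Let $s$ be the invariant section of the model that corresponds to $z=\infty$. We may assume $s=\infty$, for the following reasons.

- In the first model, $s=0$ is moved to $\infty$ by $z\mapsto1/z$.
- In the first two models, any other invariant section $s\neq\infty$ makes the equation equivalent to $dz=0$. Its invariant sections are constant and can be moved to $\infty$.
- In the third model, $s$ is constant along the fibres of $f$, so a Möbius transformation defined on the curve moves it to $\infty$.

The model now reads $dz'+z'\eta'+\omega'=0$, where $(\omega',\eta')$ is $(\beta,0)$, $(0,\beta)$ or $(f^*\alpha,f^*\gamma)$. The transformation is affine, say $z'=r(z+g)$. Substituting gives $\eta=\eta'+dr/r$ and $\omega=\nabla g+r^{-1}\omega'$. These are the types a), b) and c). ∎

## 3. Global geometric properties

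### 3.1 Algebraicity of the factors

**Theorem 3.1.** *Let $w$ be closed as in (2.1), and assume that either i) $k=2$, or ii) all $a_i=1$ and the factors are independent. Then the $\phi_i$ become closed rational 1-forms on a Galois cover $Y\to X$, whose group $G$ acts on them faithfully by monomial matrices. In case ii), $\phi_1\wedge\dots\wedge\phi_k$ is a wedge product of holomorphic 1-forms on $Y$.*

*Proof.* Take flat pairs as in (2.3), and write $\nabla_i=d+\eta_i\wedge$. We pass to a cover on which each pair has one of the types of Lemma 2.6. The main point is to show that every $\eta_i$ is torsion.

**Case i).** Write $w=\omega_1^a\omega_2^b$ and $m=a+b$. Suppose that one of the $\eta_i$ is not torsion. Since $a\eta_1+b\eta_2=0$, neither is torsion, so neither pair is of type a).

*Claim: there is no cover on which both $\omega_i$ are exact.*

Suppose $\omega_i=\nabla_ig_i$ for $i=1,2$. The forms $\beta_i=\omega_i/g_i=\eta_i+dg_i/g_i$ are closed and independent. With $g=g_1^ag_2^b$ we have
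$$w=g\,\beta_1^a\beta_2^b,\qquad a\beta_1+b\beta_2=dg/g.$$
So $g$ is nonconstant. On its general fibre $F$ we have $\beta_2|_F=-(a/b)\beta_1|_F\ne0$, and hence $w|_F=c\,g\,(\beta_1|_F)^m$ for a constant $c\ne0$.

Pass to a cover on which $cg=h^m$ and $h$ defines a fibration. The form $\rho=h\beta_1$ satisfies $w|_F=(\rho|_F)^m$ and $d\rho=(dh/h)\wedge\rho$. Lemma 1.2 gives $dh=0$, a contradiction. This proves the claim.

One of the pairs, say the first, is therefore of type c), for some fibration $f:Y\to C$. We may assume that the second is of type c) for the same $f$:

- If it is of type c) for a fibration $f'$ and the map $(f,f')$ is dominant, then Lemma 1.3 makes $\eta_1$ torsion. So $f$ and $f'$ are the same fibration.
- If it is exact, use $\eta_2=-(a/b)\eta_1$ and extract a root of $r$ on a cover. This gives type c) with $\alpha=0$.

Let $r_i,g_i,\gamma_i,\alpha_i$ be the resulting data, and put $z_i=r_ig_i$. Then
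$$\theta_i:=r_i\omega_i=dz_i+z_if^*\gamma_i+f^*\alpha_i.$$
The logarithmic derivative of $r_1^ar_2^b$ is $-f^*(a\gamma_1+b\gamma_2)$, so this function comes from $C$. By (1.1),
$$a\operatorname{ord}_D\theta_1+b\operatorname{ord}_D\theta_2\ge0\quad\text{for every horizontal }D.\tag{3.1}$$

Since $\theta_1\wedge\theta_2\ne0$, one of the $z_i$ is nonconstant on the general fibre. The situation is now symmetric in the indices, so say it is $z_1$. Then $z_1$ has a pole along some horizontal prime divisor $D$. Along $D$, the pole of $dz_1$ has higher order than those of the other terms of $\theta_1$. Hence $\operatorname{ord}_D\theta_1<0$, and (3.1) gives $\operatorname{ord}_D\theta_2>0$.

This has two consequences. First, $z_2$ is nonconstant on the general fibre. Otherwise $\theta_2$ would be the pullback of a nonzero form on $C$, and would have order zero along $D$.

Second, $z_2$ has no pole along $D$, and its restriction $\zeta=z_2|_D$ satisfies
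$$d\zeta+\zeta f^*\gamma_2+f^*\alpha_2=0\quad\text{on }D.$$
Thus $\zeta$ is locally constant on the fibres of $D\to C$, and so it is algebraic over $\mathbb C(C)$. On a cover where $\zeta$ is rational,
$$\omega_2=\nabla_2\big((z_2-\zeta)/r_2\big),$$
so $\omega_2$ is exact there.

Because $z_2$ is nonconstant on the general fibre, the same argument with the indices exchanged makes $\omega_1$ exact on a cover. This contradicts the claim. Hence both $\eta_i$ are torsion.

**Case ii).** The form $\Omega=\omega_1\wedge\dots\wedge\omega_k$ is nonzero, and it is holomorphic by (1.1). Suppose $\theta_2,\dots,\theta_k$ are rational 1-forms with $\nabla_i\theta_i=0$. Since $\sum\eta_i=0$, for every rational function $g$ we have
$$\nabla_1g\wedge\theta_2\wedge\dots\wedge\theta_k=d(g\,\theta_2\wedge\dots\wedge\theta_k),\tag{3.2}$$
and similarly in the other positions.

Define $\theta_i=\omega_i$ if the $i$-th pair is of type a), and $\theta_i=\omega_i-\nabla_ig_i$ otherwise. By (3.2), $\Omega-\theta_1\wedge\dots\wedge\theta_k$ is the exterior derivative of a rational form. Lemma 1.1 then gives
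$$\theta_1\wedge\dots\wedge\theta_k\neq0.$$

Let $I$ be the set of indices whose pair is not of type a). For $i\in I$ the pair cannot be of type b), since that would give $\theta_i=0$. So $\theta_i=r_i^{-1}f_i^*\alpha_i$, and the nonvanishing shows that $(f_i)_{i\in I}$ is dominant onto $\prod_{i\in I}C_i$. The relation $\sum\eta_i=0$ says that $\sum_{i\in I}f_i^*\gamma_i$ is torsion. By Lemma 1.3, every $\eta_i$ is torsion.

**The cover.** In both cases the $\phi_i$ are now algebraic, by Lemma 2.4. Let $K_w$ be the finite extension of $K$ generated by their coefficients in a basis of rational 1-forms on $X$.

A $K$-embedding $\sigma:K_w\to\overline K$ commutes with $d$, so the $\sigma\phi_i$ give another closed decomposition of $w$. By (2.2), $\sigma\phi_i=c_i\phi_{s(i)}$ for constants $c_i$ and a permutation $s$. Thus $K_w/K$ is Galois, and its group $G$ acts faithfully by monomial matrices. Let $Y$ be a $G$-equivariant resolution of the normalization of $X$ in $K_w$.

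In case ii), $\phi_1\wedge\dots\wedge\phi_k$ is holomorphic on $Y$ by (1.1). It equals $u(\phi_1)\wedge\dots\wedge u(\phi_k)$ by Lemma 1.1. ∎

**Remark.** Suppose all $a_i=1$ and $w$ has a holomorphic closed decomposition near a point $x\in X$. By (2.2), every branch of every $\phi_i$ near $x$ is a constant multiple of one of its factors. So the normalization of $X$ in $K_w$ is unramified over $x$, and the $\phi_i$ are holomorphic there. For 2-differentials of the 1st kind this recovers [BoDeO13, Theorem 3.2].

### 3.2 The classification in rank 2

**Theorem 3.2.** *Let $w$ be closed of rank 2, and write $w=\phi_1^a\phi_2^b$ on $Y$. Then one of the following holds.*

*1) Both $\phi_i$ are holomorphic, and $w$ is induced through the rational map $X\dashrightarrow Alb(Y)/G$.*

*2) $w$ is split and, after reordering, $\phi_1=u+f^*\psi$ and $\phi_2=f^*\mu$. Here $f:Y\to C$ is a fibration over a curve of genus $\ge1$, the forms $u,\mu$ are holomorphic, and $\psi$ is meromorphic with a pole.*

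*In both cases $\phi_1\wedge\phi_2=u(\phi_1)\wedge u(\phi_2)$, so $Y$ has Albanese dimension at least 2. If $a=b=1$, then $G$ is cyclic when $w$ is split and dihedral otherwise.*

*Proof.* If both forms are holomorphic, they come from $Alb(Y)$. The Albanese map is equivariant for the induced affine action of $G$, and we get 1).

Suppose that $\phi_1$ has a pole. We may work on modifications of $Y$, because holomorphic 1-forms and maps to curves of positive genus descend to $Y$. By [BoDeO13, Lemma 3.4], a closed meromorphic 1-form has disjoint zero and polar divisors on a suitable modification. We arrange this for $\phi_2$. Fix an ample class $H$, and write $Z\cdot Z'$ for the intersection number $Z\cdot Z'\cdot H^{n-2}$.

*Step 1: the poles of $\phi_1$ support an effective real divisor $P\ne0$ with $P\cdot P\ge0$.*

The residue divisor of $\phi_1$ has zero class in $H^2(Y,\mathbb C)$. If this divisor is nonzero, write a nonzero real or imaginary part of it as $P-P'$, with $P\neq 0$ and $P'$ effective and without common components. Then $P\cdot P=P\cdot P'\ge0$.

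If there are no residues, $\phi_1$ has local meromorphic primitives that differ by constants. Let $P$ be their common polar divisor. For each component $D$ of $P$, their leading terms define a nonzero section of $\mathcal O(P)|_D$. Hence $P\cdot D\ge0$, and so $P\cdot P\ge0$.

*Step 2: $\phi_2$ comes from a curve.*

By (1.1), $\phi_2$ vanishes along $P$, so it is holomorphic near $P$. Its local primitives that vanish on $P$ glue to a holomorphic function $F$ on a neighbourhood of $P$. Write
$$\operatorname{div}F=M+M',\qquad M=\sum m_jD_j,$$
where the $D_j$ are the components of $P$, all $m_j>0$, and $M'$ is effective and contains no $D_j$. Then $M\cdot D_j=-M'\cdot D_j\le0$. Writing $P=\sum p_jm_jD_j$ with $p_j>0$, we have
$$0\le P\cdot P=\sum_jp_j^2m_j\,(M\cdot D_j)-\sum_{i<j}(p_i-p_j)^2m_im_j\,(D_i\cdot D_j).$$
Every term on the right is nonpositive. So $M'\cdot D_j=0$ for all $j$, and $M'$ does not meet $P$.

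On a smaller neighbourhood, $F^{-1}(0)$ is therefore the compact support of $P$, and the nearby level sets of $F$ are compact. The foliation defined by $\phi_2$ thus has infinitely many invariant hypersurfaces. By Jouanolou's theorem [Jo78] it has a rational first integral. Since $\phi_2$ is closed, after a modification $\phi_2=f^*\mu$ for a fibration $f:Y\to C$ and a meromorphic 1-form $\mu$.

*Step 3: the normal form.*

The form $f^*\mu$ has order zero along horizontal divisors. By (1.1), $\phi_1$ has no horizontal poles, so it is holomorphic on the general fibre. By Lemma 1.1 it agrees there with $u=u(\phi_1)$. The closed form $\phi_1-u$ is then $f^*\psi$ for a meromorphic 1-form $\psi$ on $C$, and $\psi$ has a pole because $\phi_1$ does.

The restriction of $u$ to the general fibre is nonzero, since $\phi_1\wedge\phi_2\ne0$. The integral of $iu\wedge\bar u\wedge H^{n-2}$ is the same on all fibres. So every fibre has a component $D$ with $u|_D\ne0$.

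Along such a $D$ we have $\operatorname{ord}_D\phi_1\le0$: either $f^*\psi$ has a pole along $D$, or $\phi_1|_D=u|_D\neq0$. By (1.1), $f^*\mu$ has no pole along $D$, so $\mu$ has no pole at $f(D)$. Thus $\mu$ is holomorphic, $C$ has genus $\ge1$, and
$$\phi_1\wedge\phi_2=u\wedge f^*\mu=u(\phi_1)\wedge u(\phi_2).$$

*Step 4: the group.*

The differential $w$ is split exactly when $G$ preserves each of the two lines spanned by the $\phi_i$. This holds in case 2), where exactly one factor is holomorphic.

If $a=b=1$, then $G$ is a finite group of matrices of the forms
$$\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&c\\c^{-1}&0\end{pmatrix}.$$
It is cyclic if only the first form occurs, and dihedral otherwise. ∎

Conversely, a holomorphic differential on $X$ whose pullback to a cover has either of these shapes is closed. Case 2) does occur. On $C\times C'$, take $\mu$ on $C$ with a double zero at a point, $\psi$ with a double pole there and no other pole, and $u\neq0$ holomorphic on $C'$. Then $(u+\psi)\mu$ is holomorphic.

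### 3.3 The fundamental group

Call a reduced divisor $E$, possibly empty, *negative* if for every ample class $H$ the form $Z\cdot Z'\cdot H^{n-2}$ is negative definite on the real divisors supported on $E$. On a surface this is the usual notion. The following is the rank 2 counterpart of the topological theorem of [BoDeO11].

**Theorem 3.3.** *Let $w$ be a split closed 2-differential of rank 2 on $X$. Let $X'\to X$ be any modification on which the branch divisor $E$ of $K_w/K$ has normal crossings. Then $E$ is negative, and $\pi_1(X'\setminus E)$ has a normal subgroup with finite cyclic quotient whose abelianization has rank at least 4.*

*If $w$ is not split, the same holds on the double cover that splits it.*

*Proof.* It suffices to treat the split case. Let $\pi:Y'\to X'$ be the normalization of $X'$ in $K_w$. Since $E$ has normal crossings, $Y'$ has quotient singularities. So the rational map from $Y'$ to $Alb(Y)$ is a morphism.

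Put $u_i=u(\phi_i)$, regarded as forms on $Alb(Y)$. By Lemma 1.1, an element of $G$ multiplies $u_1$ and $u_2$ by the same roots of unity $c$ and $c^{-1}$ as it does $\phi_1$ and $\phi_2$. The class of
$$i\,(u_1\wedge\bar u_1+u_2\wedge\bar u_2)$$
on $Y'$ is therefore $G$-invariant. It equals $\pi^*\lambda$ for a real $(1,1)$-class $\lambda$ on $X'$. Since $u_1\wedge u_2\ne0$ on $Y$, we have $\lambda^2\cdot H^{n-2}>0$.

Let $D$ be a component of $E$. A prime divisor of $Y'$ over $D$ is fixed pointwise by a nontrivial element of $G$. For this element $c\ne1$, so both $u_i$ restrict to zero on that divisor. Hence $\lambda\cdot D\cdot H^{n-2}=0$.

By the Hodge index theorem, every nonzero effective real divisor supported on $E$ has negative square. For $Z=Z^+-Z^-\neq0$, with $Z^\pm$ effective and without common components, we get $Z^2\le(Z^+)^2+(Z^-)^2<0$. So $E$ is negative.

By purity of the branch locus, $V=Y'\setminus\pi^{-1}(E)$ is an unramified $G$-cover of $X'\setminus E$, and $G$ is cyclic. The map $H^1(Alb(Y),\mathbb C)\to H^1(V,\mathbb C)$ is injective, because $V$ and $Y$ share a dense Zariski open set. Since $\dim Alb(Y)\ge2$, we get $b_1(V)\ge4$. ∎

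**Example** (the divisor cannot be dropped). In rank 1, simply connected examples are given in [BoDeO11]. Here is one of rank 2.

Let $A$ be an abelian threefold with linearly independent holomorphic 1-forms $u_1,u_2$. Let $L$ be a high even power of a symmetric ample line bundle, linearized so that $-1$ acts trivially on its fibres over $A[2]$. Its odd sections vanish on $A[2]$.

Consider the odd sections whose differential at each point of $A[2]$ is a multiple of $u_1$. For a high enough power they have no base points outside $A[2]$, and the general one has nonzero differential at every point of $A[2]$. Its zero set is then a smooth ample surface $S$, invariant under $-1$. By the Lefschetz theorem, $\pi_1(S)=\pi_1(A)$ and $u_1\wedge u_2\ne0$ on $S$.

Let $X$ be the minimal resolution of $S/\pm1$. The group $\pi_1(A)\rtimes\{\pm1\}$ is generated by its involutions. Each of them has a fixed point on the universal cover of $S$, because $A[2]\subset S$. By Armstrong's theorem [Ar68], $S/\pm1$ is simply connected, and hence so is $X$.

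Near a point of $A[2]$, choose coordinates $(x,y)$ on $S$ in which the involution is $-1$. Write $u_i=dF_i$ with $F_i$ odd. Since $dF_1$ vanishes at the point, $F_1$ vanishes there to order at least 3. In the chart $(s,t)=(x^2,y/x)$ of $X$,
$$F_1=s^{3/2}G_1(s,t),\qquad F_2=s^{1/2}G_2(s,t),$$
with $G_1,G_2$ holomorphic. So $dF_1\,dF_2$ is holomorphic in this chart, and likewise in the other one. Thus $u_1u_2$ descends to a split closed 2-differential of rank 2 on the simply connected surface $X$.
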